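# Stable territories and competitive exclusion for packs of predators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki and Zilio proposed a reaction–diffusion model to test whether hostility between packs of predators is enough to produce territories. We prove that it is. For every $N$, and an open set of coefficients, the model has an exponentially stable state with $N$ territories in a homogeneous convex habitat. We also prove an exclusion principle for the time-dependent problem in any smooth domain. For an open dense set of initial data at most $\bar N$ packs survive, where $\bar N$ is explicit and independent of the strength of competition and of the initial number of packs.

## 1. Introduction

The model of [1–4] is
$$
\begin{cases}
\partial_t w_i-d\Delta w_i=\big(-\omega+ku-\beta\sum_{j\ne i}w_j\big)w_i,& i=1,\dots,N,\\
\partial_t u-D\Delta u=(\lambda-\mu u-kH)u,& H=\sum_i w_i,
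\end{cases}\tag{1}
$$
in a bounded domain $\Omega$ with Neumann conditions. Here $u$ is the prey and the $w_i$ are the packs. All coefficients are positive, and $\gamma:=\lambda k/\mu>\omega$.

Two questions motivate the model: can territories persist, and how many packs can a habitat sustain? Both concern dynamics, while the known results are mostly stationary.

### Previous results

- Part I [1] constructs non-constant steady states by bifurcation. It proves stability of the constant one-pack states, and convergence to spatial homogeneity when diffusion is large. Territories, with prey concentrated at their edges, are studied numerically in [4].
- Part II [2] shows that limits of steady states as $\beta\to\infty$ have at most $C(\Omega)((\gamma-\omega)/d)^{n/2}$ packs in dimension $n$.
- Part III [3] shows, by compactness, that steady states are constant when $\beta$ is small or $N$ is large. Its Open Problem 1 asks for explicit thresholds. Its Open Problem 3 asks when solutions converge, with the aim of showing that "the set $N\le\bar N$ attracts the dynamics".
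- Without prey, two competitors have no stable non-constant state in a convex domain (Kishimoto–Weinberger [12]). They can have one in a dumbbell (Matano–Mimura [16]). For many competitors without prey, see [6] for the dynamics at large $\beta$, and [14] for the existence of nearly segregated states in intervals and balls.
- Patterns sustained by a third species have been found in other Lotka–Volterra systems [9, 11].

To my knowledge, no territorial state of (1) in a convex habitat was known to be stable. Nor was any bound known on the number of surviving packs for general solutions.

### New results

**Theorem 1 (stable territories).** Let $\Omega=(0,L)$ or $\Omega=(0,L)\times\Sigma$, where $\Sigma$ is a box or a smooth bounded domain. Fix $\beta>1$ and $N_0\ge2$, and put
$$
\lambda=K,\quad k=K+1,\quad \mu=K(K+1),\quad \omega=K^{-2},\quad d=D=L^2(\log K)^{-4}.
$$
For all large $K$ and every $2\le N\le N_0$, system (1) has a positive steady state with the following properties.

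1. It is linearly stable, hence exponentially stable in $C(\overline\Omega)^{N+1}$. It is also stable against invasion by additional packs.
2. Cut $\Omega$ into $N$ slabs at the borders $x_1=(j-\frac12)L/(N-1)$, $1\le j<N$. As $K\to\infty$, locally uniformly off the borders, $w_i$ tends to the indicator of the $i$-th slab and $ku\to0$. On the borders, $ku\ge c>0$.

The state and its stability persist under small changes of all coefficients, including changes that differ between packs.

In these units $\beta$ equals the dimensionless hostility $\beta(\mu+k)/k^2$, which may be arbitrarily large. The prey lives in buffer zones between the territories, as observed for wolves and deer [13].

The buffer zones explain why the Kishimoto–Weinberger obstruction disappears. A pack feeds at its borders but suffers mortality throughout its territory. A pack that expands is therefore weakened, and is pushed back.

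For the second theorem let $\Omega$ be smooth, with Neumann heat kernel $p$. Let $A\ge1$ satisfy
$$
A^{-1}\le|\Omega|\,p(d/\gamma,x,z)\le A\qquad(x,z\in\Omega).
$$
For a set $S$ of $s\ge1$ packs, let $E_S$ be the constant equilibrium
$$
w_i=w^*:=\frac{\lambda k-\mu\omega}{\mu\beta(s-1)+sk^2}\ \ (i\in S),\qquad w_i=0\ \ (i\notin S),\qquad u=u^*:=\frac{\omega+\beta(s-1)w^*}{k}.
$$

**Theorem 2 (exclusion principle).** There is an absolute constant $C_0$ such that the following holds with
$$
\bar N=C_0A^5,\qquad \bar\beta=\frac{\lambda k\omega}{C_0A^3(\lambda+\omega)^2}.
$$
Let $N$ and $\beta>0$ be arbitrary, and consider a solution of (1) with positive data in $C(\overline\Omega)^{N+1}$.

1. There is a nonempty set $S$ of survivors such that $\liminf_{t\to\infty}\min w_i>0$ for $i\in S$. All other packs tend to zero exponentially.
2. If $|S|>\bar N$, or if $\beta\le\bar\beta$, the solution converges uniformly to $E_S$.
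3. For an open dense set of data, $|S|\le\bar N$. If $\beta\le\bar\beta$, then $|S|=1$ for an open dense set of data.

Applied to steady states, Theorem 2 gives the classification of [3] with explicit thresholds, which answers Open Problem 1. It also gives the bound on the dynamics sought in Open Problem 3, without first proving that every solution converges.

**Limitations.** I do not prove convergence when $\beta>\bar\beta$ and $2\le|S|\le\bar N$. For large habitats $\bar N$ is much larger than the stationary bound of [2], and I do not claim it is sharp. Theorem 1 concerns cylindrical habitats and a particular parameter regime.

## 2. Proof of Theorem 1

We construct a state in which two packs alternate, prove that it is stable, and then give each territory its own pack. Reducing stability to the motion of fronts is an idea from [5, 17].

### 2.1 Preliminaries

We first work in one dimension. Rescale $x$ so that $d=D=1$, and set $v=ku$ and $y=1-v-H$. The system becomes
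$$
\partial_tw_i=w_i''+\Big(v-\omega-\beta\sum_{j\ne i}w_j\Big)w_i,\qquad \partial_tv=v''+(Ky-H)v. \tag{2}
$$
The equation for $v$ may be replaced by
$$
\partial_ty=y''-Kvy+\omega H+\beta\sum_{i\ne j}w_iw_j. \tag{3}
$$
The habitat is $J=[0,(N-1)\ell]$, where $\ell=2a=(\log K)^2/(N-1)$. Define the *centres* $z_i=(i-1)\ell$, the *cells* $I_j=[z_j,z_{j+1}]$ and the *borders* $x_j=z_j+a$. Let $r(x)$ be the distance to the nearest border, and put
$$
\varrho=(1+r)^{-2},\qquad \|f\|_*=\sup\varrho|f|.
$$

Constants may depend on $\beta$ and $N$, but not on $K$. Limits are taken as $K\to\infty$. A quantity is *negligible* if it is $O(K^{-q})$ for every $q$. Thus $e^{-c\ell}$ is negligible, while $\ell=O(K^\varepsilon)$ for every $\varepsilon>0$.

Neumann conditions are understood weakly. Right-hand sides may be measures on the closed interval, and $\|\cdot\|_1$ denotes total variation.

**The competition front.** We use classical facts about
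$$
W_\pm''+(1-W_\pm-(1+\beta)W_\mp)W_\pm=0\quad\text{on }\mathbb R .
$$
The corresponding parabolic system has a monotone travelling front, unique up to translation [7, 10]. By symmetry its speed is zero. So there is a solution $W=(W_+,W_-)$ with $W_+'>0$ and $W_-(x)=W_+(-x)$, where $W_+$ tends exponentially to $0$ at $-\infty$ and to $1$ at $+\infty$. Its linearization is
$$
(\mathcal A_0\phi)_\pm=\phi_\pm''+(1-2W_\pm-(1+\beta)W_\mp)\phi_\pm-(1+\beta)W_\pm\phi_\mp .
$$
The limiting matrices at $\pm\infty$ are triangular with eigenvalues $-1$ and $-\beta$. For $\operatorname{Re}\Lambda\ge0$, the limiting equations of $\mathcal A_0\phi=\Lambda\phi$ therefore have no nonzero bounded solution. For the same reason, polynomially bounded solutions of $\mathcal A_0\phi=\Lambda\phi$ decay exponentially.

The spectral theorem for monotone fronts [18, Ch. 4, §5] gives:

- **(F1)** If $\operatorname{Re}\Lambda\ge0$ and $\mathcal A_0\phi=\Lambda\phi$ has a polynomially bounded solution $\phi\ne0$, then $\Lambda=0$ and $\phi\in\mathbb CW'$.
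- **(F2)** The adjoint equation $\mathcal A_0^*W^*=0$ has an exponentially decaying solution with $W_+^*>0>W_-^*$. We normalize it by $\int W^*\cdot W'=1$.

Since $\beta>1$, we can fix $\theta\in(0,1)$ with $(1+\theta)^2<\beta$. Comparison gives $W_-=O(e^{-(1+\theta)x})$ at $+\infty$. There the first adjoint equation reads
$$
-(W_+^*)''+(1+O(e^{-cx}))W_+^*=(1+\beta)W_-|W_-^*|.
$$
The right side is positive and $O(e^{-(1+\theta)x})$. Variation of constants and comparison give $W_+^*\asymp e^{-x}$. The same argument applies at $-\infty$. Thus $g:=W^*\cdot W$ satisfies, for some $R_0$,
$$
|g|\le Ce^{-|x|},\qquad g(x)\operatorname{sgn}x\ge ce^{-|x|}\quad(|x|\ge R_0). \tag{4}
$$
Finally, $H_0=W_++W_-$ satisfies $-H_0''\ge(1-(1+\beta/2)H_0)H_0$. Hence
$$
H_0\ge 2/(2+\beta). \tag{5}
$$

**Lemma 3.** On $J$, or on one cell, let $v\ge ce^{-r}$, $\operatorname{Re}\Lambda\ge0$ and $(\Lambda-\partial^2+Kv)\eta=f$. Then
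$$
\int Kv|\eta|\le\|f\|_1,\qquad |\eta|\le C(1+r)\|f\|_1,\qquad \|\eta\|_*=o(1)\|f\|_1 .
$$

*Proof.* Take $\|f\|_1=1$. By Kato's inequality $|\eta|\le\zeta$, where $-\zeta''+Kv\zeta=|f|$. Integration gives $\int Kv\zeta=1$, and hence $|\zeta'|\le2$. Also $\int_{\{r\le R\}}\zeta\le C_R/K$ for each $R$. So $\zeta\to0$ uniformly on each set $\{r\le R\}$, and $\zeta\le C(1+r)$ everywhere. ∎

### 2.2 One border

**Proposition 4.** For large $K$, system (2) with two packs has a positive steady state on $[-a,a]$ with $w_-(x)=w_+(-x)$ and $v$ even, such that
$$
\begin{gathered}
\|w-W\|_{C^1}\le C/K,\qquad w_+w_-\le Ce^{-(1+\theta)|x|},\\
v\asymp e^{-|x|},\qquad 0<Ky\le C(e^{-\theta|x|}+K^{-\theta/2}).
\end{gathered}\tag{6}
$$

*Proof.* We apply Schauder's theorem on the set of even continuous pairs $(y,v)$ with
$$
0\le y\le K^{-1/2},\qquad \kappa_1e^{-|x|}\le v\le \kappa_2e^{-|x|}.
$$
The constants $\kappa_1,\kappa_2$ are chosen below. Given $(y,v)$, solve in turn the Neumann problems
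$$
\begin{aligned}
-w_\pm''&=(1-y-\omega-w_\pm-(1+\beta)w_\mp)w_\pm,\\
-\tilde y''+Kv\tilde y&=\omega H+2\beta w_+w_-,\\
-\tilde v''+H\tilde v&=Kv\tilde y .
\end{aligned}\tag{7}
$$

*The first problem.* On pairs with $\phi_-(x)=\phi_+(-x)$, the Neumann operator $\mathcal A_0$ on $[-a,a]$ has an inverse bounded in $L^\infty$, uniformly for large $a$. Otherwise, normalize approximate null vectors, translate to their maximum points, and reflect at an endpoint if necessary. The limit is a nonzero bounded solution of a limiting equation, or a nonzero symmetric element of $\ker\mathcal A_0$. Neither exists, since $W'$ is antisymmetric.

The boundary mismatch $W'(\pm a)$ is negligible. The contraction principle therefore gives a symmetric solution $w$, continuous in $y$, with
$$
\|w-W\|_{C^1}\le C(\|y\|_\infty+\omega).
$$
For a large fixed $R$ we have $w_-(R)>0$, and $w_-''=qw_-$ on $[R,a]$ with $q\ge(1+\theta)^2$. Comparison gives $0<w_-\le Ce^{-(1+\theta)x}$ there. Hence $w$ is positive and obeys the product bound in (6). Moreover $c\le H\le C$ and $\int|H-1|\le C$. These constants do not depend on $\kappa_1,\kappa_2$.

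*The second problem.* Let $P=\cosh(\theta(a-|x|))/\cosh(\theta a)$. Then $P\asymp e^{-\theta|x|}$ and $-P''\ge-P$ weakly. Choose $C_1$ with $2\beta w_+w_-\le C_1vP/2$. Then
$$
(-\partial^2+Kv)(\tilde y-C_1P/K)\le\omega H+(C_1/K)P\,\mathbf 1_{\{v<2/K\}} .
$$
The right side has integral $O(K^{-1-\theta})$. By comparison and Lemma 3,
$$
0<K\tilde y\le C_1P+C\ell K^{-\theta}.
$$
This is the last bound of (6) for $\tilde y$. In particular $\tilde y\le K^{-1/2}$ for large $K$.

*The third problem.* The Green function of $-\partial^2+H$ is comparable to $e^{-|x-z|}$, with constants independent of $\kappa_1,\kappa_2$. To see this, let $\xi$ be the logarithmic derivative of the homogeneous solution that satisfies the left boundary condition. Then $\xi'=H-\xi^2$ and $0\le\xi\le C$, with $\xi\ge c$ on $[-a+1,a]$. Also $|\xi-1|'\le-|\xi-1|+|H-1|$, so $\int|\xi-1|\le C$. The same holds from the right, and the comparison follows. Hence
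$$
ce^{-|x|}\int e^{-|z|}Kv\tilde y\,dz\le\tilde v(x)\le Ce^{-|x|}\int e^{|z|}Kv\tilde y\,dz .
$$
Since $\tilde y\to0$ uniformly, the second equation of (7) gives $Kv\tilde y\to2\beta W_+W_-$ in distributions. We also have $e^{|z|}Kv\tilde y\le C(e^{-\theta|z|}+K^{-\theta/2})$. The two integrals therefore converge, uniformly in $(y,v)$, to $2\beta\int e^{\mp|z|}W_+W_-$. These limits are positive, finite and independent of $\kappa_1,\kappa_2$.

Choose $\kappa_1$ small, $\kappa_2$ large, and then $K$ large. The continuous compact map $(y,v)\mapsto(\tilde y,\tilde v)$ then preserves our set, so it has a fixed point.

At the fixed point, adding the equations (7) gives $(-\partial^2+H)(v+H+y-1)=0$. Thus $y=1-v-H$, and we have a steady state of (2). Since $y\le C/K$, all of (6) holds. ∎

### 2.3 Stability of the alternating state

Translate this solution to $I_1$ and extend it to $J$ by reflection. Write $U=(w_+,w_-,y)$. On $I_j$, the symbols $W,W^*,\mathcal A_0,g$ denote their translates to $x_j$, with $+$ and $-$ exchanged in alternate cells.

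By (6), $|y''|\le C$, so $|y'|\le CK^{-1/2}$ by interpolation. It follows from (6) and the equations that
$$
\|U'\|_1\le C,\qquad \int_J(Ky+\omega+w_+w_-)\varrho^{-1}\le C, \tag{8}
$$
$$
|U''(z_i)|\le C\omega,\qquad y''(z_i)=-\omega(1+o(1)). \tag{9}
$$
For (9) we used that $v$ and $w_+w_-$ are negligible at the centres.

Let $\mathcal L$ be the linearization at $U$. For $Z=(\phi,\eta)$ and $F=(f,f_0)$, the equation $(\Lambda-\mathcal L)Z=F$ reads
$$
(\Lambda-\mathcal A)\phi+w\eta=f,\qquad (\Lambda-\partial^2+Kv)\eta=f_0+\mathcal BZ. \tag{10}
$$
Here $\mathcal A$ is the linearization in $w$ of the first equation of (7), so $\mathcal A-\mathcal A_0$ is multiplication by a matrix of size $O(1/K)$. The coupling term is
$$
\mathcal BZ=Ky(\phi_++\phi_-+\eta)+\omega(\phi_++\phi_-)+2\beta(w_+\phi_-+w_-\phi_+).
$$

**Lemma 5.** If $\operatorname{Re}\Lambda\ge0$ and (10) holds, then
$$
\|\mathcal BZ\|_1\le C\|Z\|_*+C\int(w_+|f_-|+w_-|f_+|),\qquad \|\eta\|_*=o(1)(\|Z\|_*+\|F\|_1). \tag{11}
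$$
Suppose further that, along a sequence $K\to\infty$:

- $\Lambda$, $\|Z\|_*$ and $\|F\|_1$ are bounded;
- $\|\varrho f\|_1\to0$;
- $\phi\to0$ uniformly on each set $\{r\le R\}$.

Then $\|Z\|_*\to0$.

*Proof.* Kato's inequality gives
$$
-|\phi_-|''-(v-\omega-\beta w_+)|\phi_-|\le Cw_-|Z|+|f_-|.
$$
Test with $w_+$ and use $-w_+''=(v-\omega-\beta w_-)w_+$. This yields
$$
\beta\int(w_+-w_-)w_+|\phi_-|\le C\int w_+w_-|Z|+\int w_+|f_-|.
$$
Since $cw_+\le Hw_+=(w_+-w_-)w_++2w_+w_-$, the same bound holds for $\int w_+|\phi_-|$, up to a constant. The term $w_-\phi_+$ is symmetric. Now (8) gives the first estimate of (11), and Lemma 3 gives the second.

For the last claim, (11) gives $\|\eta\|_*\to0$. Suppose $\|\phi\|_*\ge c$ along a subsequence, and let $x^K$ maximize $\varrho|\phi|$. Then $r(x^K)\to\infty$, so $\varrho(x^K+\cdot)/\varrho(x^K)\to1$ locally uniformly. Extend $\phi$ by reflection at the ends of $J$. A subsequence of $\varrho(x^K)\phi(x^K+\cdot)$ converges to a nonzero bounded solution of a limiting equation of $\mathcal A_0\phi=\Lambda\phi$, with $\operatorname{Re}\Lambda\ge0$. This is impossible. ∎

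**Proposition 6.** For large $K$ and all $\operatorname{Re}\Lambda\ge0$,
$$
\|Z\|_\infty\le K^4\|(\Lambda-\mathcal L)Z\|_\infty .
$$

*Proof.* Suppose this fails along a sequence $K\to\infty$. We pass to subsequences freely. Normalize $\|Z\|_*=1$. Then $F=(\Lambda-\mathcal L)Z$ satisfies
$$
\|F\|_\infty+\|F\|_1\le C\ell^3K^{-4}=o(\omega/K).
$$

**Step 1: $Z$ is close to a displacement of the borders.** By (11), $\|\eta\|_*\to0$.

Suppose $|\Lambda|\to\infty$. Extend by reflection and convolve the $\phi$-equation with $e^{-\sqrt\Lambda|x|}/(2\sqrt\Lambda)$. Since $\varrho(x)/\varrho(z)\le(1+|x-z|)^2$, we get $\|\phi\|_*\le C/|\Lambda|$. This contradicts the normalization, so $\Lambda$ is bounded.

Near each border, $\phi$ converges to a polynomially bounded solution of $\mathcal A_0\phi=(\lim\Lambda)\phi$. By Lemma 5 these limits are not all zero. By (F1), $\Lambda\to0$ and the limits are $\bar c_jW'$, with $(\bar c_j)\ne0$.

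Define $c_j$ by $\phi_+(x_j)=c_jw_+'(x_j)$, so that $c_j\to\bar c_j$. Put $c_0=c_N=0$.

**Step 2: the remainder is $o(\omega)$.** Let $Y=c_jU'$ on $I_j$. This function is continuous, because $U'(z_i)=0$. It solves $\mathcal LY=0$ inside each cell. Hence $\tilde Z=Z-Y=(\tilde\phi,\tilde\eta)$ satisfies $\tilde\phi_+(x_j)=0$ and
$$
(\Lambda-\mathcal L)\tilde Z=\tilde F:=F-\Lambda Y+\sum_{i=1}^N(c_i-c_{i-1})U''(z_i)\,\delta_{z_i}. \tag{12}
$$
The terms $i=1$ and $i=N$ account for the Neumann conditions. Write $\tilde F=(\tilde f,\tilde f_0)$.

Put $\nu=\|\tilde Z\|_*+|\Lambda|+\omega$. By (8) and (9), $\|\tilde F\|_1\le C\nu$. So $\|\tilde\eta\|_*=o(\nu)$ by (11).

Let $\Lambda/\nu\to\hat\Lambda$. Near $x_j$, the function $\tilde\phi/\nu$ converges to a polynomially bounded $\hat\phi$ with
$$
\mathcal A_0\hat\phi=\hat\Lambda\bar c_jW',\qquad \hat\phi_+(0)=0 .
$$
Testing with $W^*$ gives $\hat\Lambda\bar c_j=0$ for every $j$, so $\hat\Lambda=0$. Then $\hat\phi=0$ by (F1).

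Since $\varrho(z_i)\to0$, we now have $\|\varrho\tilde f\|_1=o(\nu)$. Lemma 5, applied to $\tilde Z/\nu$, gives $\|\tilde Z\|_*=o(\nu)$. Therefore
$$
\|\tilde Z\|_*+|\Lambda|=o(\omega). \tag{13}
$$

**Step 3: the force on a border.** Test the $\phi$-equation of (12) with $W^*$ over the interior of $I_j$. There $\tilde\phi$ and $\tilde\phi''$ are $O(\ell^2)$, hence so is $\tilde\phi'$. The boundary terms are thus negligible. Replacing $\mathcal A$ by $\mathcal A_0$, and $w\tilde\eta$ by $W\tilde\eta$, costs $O(\|\tilde Z\|_*/K)$. By (13),
$$
\Lambda(\bar c_j+o(1))=-\int_{I_j}g\tilde\eta+o(\omega/K). \tag{14}
$$

We now compute $\tilde\eta$. The products $w_+w_-''$ and $w_-w_+''$ are negligible at the centres, since both contain the factor $w_+w_-$. So (11) and (13) give $\|\mathcal B\tilde Z\|_1=o(\omega)$. Also $\|\Lambda\tilde\eta\|_1\le C\omega^2\ell^3=o(\omega)$. By (9) and (12),
$$
(-\partial^2+Kv)\tilde\eta=-\omega\sum_i(c_i-c_{i-1})\delta_{z_i}+o(\omega)
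$$
in total variation.

Let $(-\partial^2+Kv)G_i=\delta_{z_i}$, and put $\pi_i=KvG_i$. Each $\pi_i$ is a probability density. The first estimate of Lemma 3 gives
$$
Kv\tilde\eta=-\omega\sum_i(c_i-c_{i-1})\pi_i+o(\omega)\quad\text{in }L^1. \tag{15}
$$

We next locate the mass of $\pi_i$. On each side of $z_i$, the function $G_i$ is positive and convex, and it decreases away from $z_i$. The mass of $\pi_i$ beyond a point $x$ equals $|G_i'(x)|$. At distance $a-R_0$ from $z_i$, convexity gives
$$
|G_i'|\le\int_{\{r\le R_0+2\}}G_i\le C/K.
$$
So all but $O(1/K)$ of the mass lies in $\{|x-z_i|\le a-R_0\}$.

If $1<i<N$, the mass splits evenly between the two sides. Indeed, $v$ is even about $z_i$, so $b(s)=G_i(z_i+s)-G_i(z_i-s)$ solves $b''=Kvb$ on $(0,a)$ with $b(0)=0$. Thus $|b'(0+)|\le|b'(a)|\le C/K$, and $|b'(0+)|$ is the difference of the two masses.

By (4) and (6), $g/v$ is bounded on $I_j$. Where $r\ge R_0$, it is at least $c$ to the right of $x_j$ and at most $-c$ to the left. Hence, along a subsequence,
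$$
\int_{I_j}\frac gv\,\pi_{j+1}\to\alpha_j>0,\qquad \int_{I_j}\frac gv\,\pi_j\to-\alpha_j'<0,
$$
and the integrals against the other $\pi_i$ tend to zero. Inserting (15) into (14), we obtain
$$
\frac{K\Lambda}{\omega}(\bar c_j+o(1))=\alpha_j(\bar c_{j+1}-\bar c_j)+\alpha_j'(\bar c_{j-1}-\bar c_j)+o(1).
$$

**Step 4: contradiction.** Some $\bar c_j$ is nonzero. So $K\Lambda/\omega$ has a finite limit $\tau$, with $\operatorname{Re}\tau\ge0$, and
$$
(\tau+\alpha_j+\alpha_j')\bar c_j=\alpha_j\bar c_{j+1}+\alpha_j'\bar c_{j-1},\qquad \bar c_0=\bar c_N=0 .
$$
Take the smallest $j$ at which $|\bar c_j|$ is maximal. The left side has modulus at least $(\alpha_j+\alpha_j')|\bar c_j|$. The right side has strictly smaller modulus. ∎

### 2.4 One pack for each territory

Let $\sigma(i)\in\{+,-\}$ label the component that is close to $1$ at $z_i$. Put $\bar w_i=\chi_iw_{\sigma(i)}$, where the smooth cutoff $\chi_i$ equals $1$ for $|x-z_i|\le3\ell/4$ and $0$ for $|x-z_i|\ge3\ell/4+1$.

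Packs with the same label have disjoint supports, and $\sum_{\sigma(i)=\pm}\bar w_i-w_\pm$ is negligible in $C^2$. So $\bar V=(\bar w_1,\dots,\bar w_N,v)$ solves the stationary system (2) up to a negligible error. By (5) and $\beta>1$,
$$
v-\omega-\beta H\le1-(1+\beta)H\le-\tfrac13+o(1). \tag{16}
$$

**The resolvent at $\bar V$.** Let $\bar{\mathcal L}$ be the linearization of (2) at $\bar V$. Suppose $(\Lambda-\bar{\mathcal L})Z=F$, where $Z=(\phi_1,\dots,\phi_N,\psi)$ and $\operatorname{Re}\Lambda\ge0$. Write $\mathcal E=\|F\|_\infty+\varepsilon_K\|Z\|_\infty$, where $\varepsilon_K$ denotes a negligible quantity.

On $\{|x-z_i|\ge5\ell/8\}$, $\bar w_i$ is negligible. There (16) and Kato's inequality give $-|\phi_i|''+\frac14|\phi_i|\le C\mathcal E$. By comparison,
$$
|\phi_i|\le C\mathcal E\quad\text{on }\{|x-z_i|\ge3\ell/4\}. \tag{17}
$$
In particular $\bar w_j\phi_i=O(\mathcal E)$ when $i\ne j$ have the same label.

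The sums $\phi_\pm=\sum_{\sigma(i)=\pm}\phi_i$, together with $\eta=-\psi-\phi_+-\phi_-$, therefore solve (10) with right side $O(\mathcal E)$. Proposition 6 and (17) give $\|Z\|_\infty\le CK^4\mathcal E$. Absorbing the negligible term and using the Fredholm alternative, we find
$$
\|(\Lambda-\bar{\mathcal L})^{-1}\|\le CK^4\qquad(\operatorname{Re}\Lambda\ge0).
$$

**The exact state.** The nonlinearity in (2) is quadratic with coefficients $O(K)$. The contraction principle thus gives an exact steady state $V$ at negligible distance from $\bar V$. Its linearization differs negligibly from $\bar{\mathcal L}$, so it has no spectrum in $\operatorname{Re}\Lambda\ge0$.

The state $V$ is positive. At a negative minimum of $w_i$, its growth rate $v-\omega-\beta H+\beta w_i$ is negative by (16), which contradicts the equation. For a large fixed $R$, (6) shows that $v>0$ on $\{r\le R\}$ and $Ky-H<0$ on $\{r\ge R\}$. So $v$ has no negative minimum either. The strong maximum principle gives positivity. Part 2 of the theorem follows from (6).

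**Conclusion.** An additional, absent pack adds the diagonal block $\partial^2+v-\omega-\beta H$ to a block-triangular linearization. This block is stable by (16).

In a cylinder, since $d=D$, separation of variables only shifts the eigenvalues by the nonpositive Neumann eigenvalues of $\Delta_\Sigma$.

Linear stability implies exponential stability [8, Ch. 5]. Persistence under perturbation follows from the implicit function theorem and continuity of the spectrum. Theorem 1 is proved. ∎

## 3. Proof of Theorem 2

In this section $c,C$ are absolute constants, while $c_*,C_*$ may depend on the solution. We write $\langle f\rangle$ for the spatial mean.

Solutions are global and positive, and $\limsup_t\max u\le\lambda/\mu$ by comparison. Hence $m=(ku-\omega)/\gamma$ satisfies $|m|\le1$ for large times. In the *normalized variables* $\gamma t$, $x\sqrt{\gamma/d}$ and $\beta w_i/\gamma$, the packs satisfy
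$$
\partial_tw_i-\Delta w_i=(m-H+w_i)w_i,\qquad \partial_tH-\Delta H=(m-H)H+\sum_iw_i^2. \tag{18}
$$
We use these variables unless stated otherwise.

If $f\ge0$ solves $\partial_tf-\Delta f=qf$ with $q_-\le q\le q_+$, the definition of $A$ gives
$$
A^{-1}e^{\tau q_-}\langle f(t)\rangle\le f(\cdot,t+\tau)\le Ae^{\tau q_+}\langle f(t)\rangle\qquad(\tau\ge1). \tag{19}
$$
The lower bound also holds for supersolutions, and the upper bound for subsolutions.

### 3.1 The survivors

In the original variables,
$$
\frac{d}{dt}\langle H+u\rangle\le-\omega\langle H+u\rangle+\frac{(\lambda+\omega)^2}{4\mu}.
$$
In normalized variables $\partial_tH-\Delta H\le H$, so (19) gives
$$
\limsup_{t\to\infty}\max H\le\frac{eA\beta(\lambda+\omega)^2}{4\lambda k\omega}. \tag{20}
$$
All growth rates are thus bounded. By (19) and its analogue for $u$, each of $f=u,H,w_i$ satisfies $\max f\le C_*\min f$ for $t\ge1$.

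**Both $u$ and $H$ stay away from zero.** We use an elementary fact. Suppose $\varphi>0$, $\varphi'\ge-C_*\varphi$, and $\varphi'(t)\ge0$ whenever $\varphi\le\varepsilon$ on $[t-T,t]$. Then $\inf\varphi>0$. We apply this twice in the original variables, with $\varepsilon$ small and $T$ large.

First take $\varphi=\langle u\rangle$. If it is small on $[t-T,t]$, then $ku\le\omega/2$ there. Hence $H(t)\le C_*e^{-\omega T/2}$, and the growth rate of $u$ at time $t$ is positive. So $u\ge c_*$.

Next take $\varphi=\langle H\rangle$. If it is small on $[t-T,t]$, comparison with the logistic equation gives $ku(t)-\omega\ge(\gamma-\omega)/2\ge\beta H(t)$. So $H\ge c_*$.

**Domination.** The function $\zeta=w_j/w_i-1$ satisfies
$$
\partial_t\zeta-\Delta\zeta-2\nabla\log w_i\cdot\nabla\zeta=w_j\zeta=w_i\zeta(1+\zeta). \tag{21}
$$
Say that $i$ *dominates* $j$ if $w_i>w_j$ on $\overline\Omega$ at some time. By (21) this inequality persists, so domination is a strict partial order. This is a parabolic counterpart of the ordering lemma [3, Lemma 4.3].

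Let $S\ne\emptyset$ be the set of undominated packs. For $i\in S$ and every $j$, we have $\min w_j\le\max w_i$ at all times. Hence $H\le C_*w_i$, and $w_i\ge c_*$.

Each $j\notin S$ is dominated by some $i\in S$. By (21), $\max(w_j/w_i)$ is eventually below $1$ and nonincreasing. Since $w_i\ge c_*$, it then decays exponentially. This proves part 1.

Since $\Omega$ is connected, we also have:
$$
\text{at each time, any two packs in }S\text{ are equal at some point.} \tag{22}
$$

### 3.2 Many survivors force all packs to be small

The next lemma is the source of the uniformity in $\beta$. It uses no upper bound on $H$. Put $M(t)=\max_i\max_xw_i(x,t)$.

**Lemma 7.** If $M(t)>1$ for all large $t$, then $|S|\le4e^{26}A^5$.

The idea is to compare each pack with an outsider that is attacked by every pack. If some pack is large, the outsider decays at a definite rate. Each pack does better than the outsider, because it does not attack itself. But the *sum* of these advantages is bounded.

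*Proof.* Shift time so that $M>1$ and $|m|\le1$ for $t\ge0$. Let $\Phi_0$, $\Phi_i$ and $\Phi$ be the propagators from time $2n$ to $2n+2$ of $\partial_t-\Delta-q$, for $q=m-H$, $q=m-H+w_i$ and $q=m$ respectively.

**The total advantage.** For $f\ge0$,
$$
\Phi_0f\le\Phi_if\le\Phi f,\qquad \sum_i(\Phi_i-\Phi_0)f\le\Phi f. \tag{23}
$$
The first inequalities follow by comparison. For the last, let $f_0,f_i,\bar f$ be the corresponding solutions. Then
$$
(\partial_t-\Delta-m+H)\sum_i(f_i-f_0)=\sum_iw_if_i\le H\bar f=(\partial_t-\Delta-m+H)\bar f,
$$
and comparison applies again.

**Decay of the outsider.** Put $h=\min(H,2)$ and $Q=\min(\sum_iw_i^2,1)$. Both $H$ and the constant $2$ are supersolutions of $\partial_tf-\Delta f=(m-f)f+Q$. Hence so is $h$. Note that $m-h\ge\max(m-H,-3)$.

Write $h_n=h(\cdot,2n)$. Then
$$
h_{n+1}\ge e^{-6}A^{-1}\langle h_n\rangle,\qquad \langle h_{n+1}\rangle\ge e^{-6}\langle h_n\rangle. \tag{24}
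$$
Duhamel's formula and (19) give $h_{n+1}\ge\Phi_0h_n+2g_n$, where
$$
g_n=\frac1{2e^6A}\int_{2n}^{2n+1}\langle Q\rangle\,dt\le\frac12 .
$$
Since $h_{n+1}\le2$, it follows that
$$
\Phi_0h_n\le(1-g_n)h_{n+1}. \tag{25}
$$

Because $M>1$, we have $w_i\le MQ^{1/2}$. So (19) gives
$$
M(t+2)\le e^2A\,M(t)\langle Q(t)\rangle^{1/2}.
$$
Multiply these inequalities along $t,t+2,t+4,\dots$. Using $M>1$ and the arithmetic–geometric mean inequality, we get
$$
\liminf_n\frac1n\sum_{j<n}\langle Q(t+2j)\rangle\ge e^{-4}A^{-2}.
$$
Integrate over $t\in[0,1]$ and apply Fatou's lemma:
$$
\liminf_n\frac1n\sum_{j<n}g_j\ge\frac1{2e^{10}A^3}. \tag{26}
$$

**Counting the survivors.** Define
$$
\varepsilon_{i,n}=\frac{\langle(\Phi_i-\Phi_0)h_n\rangle}{\langle h_{n+1}\rangle}.
$$
By (23) and (24), $\sum_i\varepsilon_{i,n}\le e^8$. With $B=2e^8A^2$, measure the size of pack $i$ by
$$
\rho_{i,n}=\inf\Big\{\alpha+B\frac{\langle f\rangle}{\langle h_n\rangle}:\ w_i(\cdot,2n)\le\alpha h_n+f,\ \ \alpha\in[0,\infty),\ f\ge0\Big\}.
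$$
By (19) and (24),
$$
\Phi_if\le e^2A\langle f\rangle\le\frac B2\,\frac{\langle f\rangle}{\langle h_n\rangle}\,h_{n+1}.
$$
For any admissible $(\alpha,f)$, (25) therefore gives
$$
w_i(\cdot,2n+2)\le\Big[(1-g_n)\alpha+\frac B2\frac{\langle f\rangle}{\langle h_n\rangle}\Big]h_{n+1}+\alpha(\Phi_i-\Phi_0)h_n .
$$
Consequently
$$
\rho_{i,n+1}\le(1-g_n+B\varepsilon_{i,n})\rho_{i,n}.
$$
For $i\in S$ we have $\rho_{i,n}\ge\langle w_i(\cdot,2n)\rangle/2\ge c_*$. Hence $\sum_{j<n}(g_j-B\varepsilon_{i,j})$ is bounded above. Summing over $i\in S$ gives
$$
|S|\,\limsup_n\frac1n\sum_{j<n}g_j\le Be^8 .
$$
Together with (26), this proves the lemma. ∎

### 3.3 Convergence

**The survivors become small.** We claim that in both cases of part 2, for all large $t$,
$$
H\le C,\qquad w_i\le\varepsilon:=\frac{C}{C_0A^2}\quad(i\in S), \tag{27}
$$
where $C$ does not depend on $C_0\ge1$. If $\beta\le\bar\beta$, this follows from (20).

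Suppose $|S|>\bar N$, with $C_0\ge4e^{26}$. By Lemma 7 there are arbitrarily large $t_0$ with $M(t_0)\le1$. Choose one after which all packs outside $S$ are at most $1$.

On $[t_0,t_0+3]$ we have $M\le e^3$, so $\partial_tH-\Delta H\le(1+e^3-H)H$. Comparison with $1+e^3+(t-t_0)^{-1}$ gives $H\le C$ on $[t_0+1,t_0+3]$.

Let $t\in[t_0+2,t_0+3]$. By (19) and (22),
$$
\langle w_i(t-1)\rangle\le CA^2\langle w_j(t-1)\rangle\qquad(i,j\in S).
$$
Sum over $j\in S$ and apply (19) again. This gives $w_i(t)\le CA^3/|S|\le\varepsilon$.

For large $C_0$ it follows that $M\le1$ on $[t_0+2,t_0+3]$. Any time in this interval can serve as a new $t_0$. Iteration proves (27).

**The survivors become equal.** Fix $i,j\in S$. Let $T$ be the propagator of the left side of (21) from $t$ to $t+1$. Explicitly, $Tf$ is obtained by evolving $w_i(t)f$ with potential $m-H+w_i$ and dividing by $w_i(t+1)$. Thus $T1=1$. By (19) and (27),
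$$
Tf\ge cA^{-2}\,\frac{\langle w_i(t)f\rangle}{\langle w_i(t)\rangle}\qquad(f\ge0).
$$
Applying this to $f-\min f$ and $\max f-f$ (Doeblin's argument) gives $\operatorname{osc}Tf\le(1-cA^{-2})\operatorname{osc}f$.

By (22), $\max|\zeta|\le\operatorname{osc}\zeta$. Duhamel's formula for (21) now yields
$$
\operatorname{osc}\zeta(t+1)\le\big(1-cA^{-2}+2(e^\varepsilon-1)\big)\operatorname{osc}\zeta(t).
$$
For large $C_0$ the factor is less than $1$. So $w_j/w_i\to1$ exponentially.

**The limit.** With $s=|S|$, the original variables now satisfy
$$
\partial_tH-d\Delta H=\big(-\omega+ku-\beta(1-1/s)H+O(e^{-c_*t})\big)H.
$$
Volterra's functional $\mathcal V=\int(H-sw^*\log H+u-u^*\log u)$ is bounded, and
$$
\mathcal V'\le-\mu\int(u-u^*)^2+O(e^{-c_*t}).
$$
Time translates of $(H,u)$ are precompact by parabolic estimates, and every limit has $u\equiv u^*$. The prey equation then forces $H\equiv sw^*$. This proves part 2.

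### 3.4 Generic data

Domination is an open condition on the initial data. So the sets $\{|S|\le\bar N\}$ and $\{|S|=1\}$ are open. By part 2 and Baire's theorem, it suffices to show that the data attracted to $E_S$ form a meagre set whenever $|S|\ge2$. The argument is standard (compare [8]).

Let $\Psi_t$ be the semiflow. The linearization at $E_S$ has the eigenvalue $\beta w^*>0$, in the direction that raises one survivor and lowers another by the same constant. Split the phase space as $X_u\oplus X_{cs}$, according to the spectrum of the derivative $\Psi_1'(E_S)$ outside and inside the closed unit disc. Then $X_u\ne0$.

In adapted norms, and on a small closed ball $\mathcal U$ about $E_S$, the map $\Psi_1$ preserves the cone $\{|x_u|\ge|x_{cs}|\}$ of differences and expands it uniformly. So the difference of two orbits that remain in $\mathcal U$ satisfies $|x_u|\le|x_{cs}|$.

Let $\mathcal Z_n$ be the relatively closed set of positive data $V$ with $\Psi_j(V)\in\mathcal U$ for all integers $j\ge n$. If $V$ were an interior point of $\mathcal Z_n$, the range of $\Psi_n'(V)$ would lie in the proper closed cone $\{|x_u|\le|x_{cs}|\}$.

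But this range is dense. A measure annihilating it generates a solution of the adjoint system that vanishes at time $0$. That solution vanishes identically by backward uniqueness [15], because the system has self-adjoint diagonal principal part and bounded coupling.

Each $\mathcal Z_n$ is therefore nowhere dense. Their union contains all data attracted to $E_S$. This proves part 3. ∎
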